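\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp thresholds for homology of random complexes\\ of linear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the thresholds for the appearance of top homology over every field, and for integral homological connectivity, in the random $d$-complex on $n$ vertices when $d$ is proportional to $n$. The first of these results proves a conjecture of Markstr\"om and Pinto. As a consequence, almost every pure complex of dimension $(c+o(1))n$ is homotopy equivalent to a wedge of top-dimensional spheres if $c<1/2$, and almost none is if $c>1/2$.
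\end{abstract}

\section{Introduction}

The Linial--Meshulam complex $Y_d(n,p)$ has vertex set $[n]$, a complete $(d-1)$-skeleton, and each possible $d$-face present independently with probability $p$. Its reduced homology lies in degrees $d-1$ and $d$. As $p$ increases the first of these groups dies and the second is born. For fixed dimension both thresholds are classical.

\begin{theorem}[Kozlov \cite{Kozlov}; Linial--Meshulam \cite{LM}; Meshulam--Wallach \cite{MW}]\label{classical}
Fix $d\geq 2$ and $\epsilon>0$, and let $Y\sim Y_d(n,p)$. The following hold with high probability.
\begin{enumerate}
\item $H_d(Y;\F_2)$ is zero if $np\to0$ and nonzero if $np\to\infty$.
\item $H_{d-1}(Y;\F_2)$ is nonzero if $p\leq(d-\epsilon)\log n/n$ and zero if $p\geq(d+\epsilon)\log n/n$.
\end{enumerate}
\end{theorem}

A typical simplicial complex on $n$ vertices, however, has dimension close to $n/2$. This led Markstr\"om and Pinto \cite{MP} to study random complexes with $d/n\to c\in(0,1)$, where the interesting values of $p$ are constants. Put $\alpha(c)=-c\log c-(1-c)\log(1-c)$ and
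\[
p_-=p_-(c)=e^{-\alpha(c)/c}=c(1-c)^{(1-c)/c},\qquad p_+=p_+(c)=1-p_-(1-c).
\]
Then $p_-<c<p_+$. For $c=1/2$ these three numbers are $1/4$, $1/2$ and $3/4$.

Markstr\"om and Pinto showed that $H_d$ is nonzero with high probability for $p>p_-$, by finding copies of the simplex boundary $\partial\Delta_{d+1}$. They conjectured that for $p<p_-$ it vanishes over any field \cite[Conjecture 2(a)]{MP}.\footnote{They work with the pure complex generated by the random $d$-faces, which has the same top homology as $Y_d(n,p)$, and they index faces by cardinality. The hypothesis of the conjecture is printed as $p\geq e^{-\alpha(c)/c-\epsilon}$. The theorem preceding it shows that $\leq$ is meant.} Our main result proves this conjecture and gives the top Betti number on the other side of the threshold.

\begin{theorem}\label{maintheorem}
Let $d/n\to c\in(0,1)$, let $Y\sim Y_d(n,p)$, and put $\mu=\binom{n}{d+2}p^{d+2}$. For fixed $p\in(0,1)$, with high probability the following hold for all fields $\kk$ simultaneously.
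\begin{enumerate}
\item If $p<p_-$ then $H_d(Y;\kk)=0$.
\item If $p_-<p<c$ then $\beta_d(Y;\kk)=(1+o(1))\mu$.
\item If $p\geq c$ then $\beta_d(Y;\kk)=(p-c+o(1))\binom{n}{d+1}$.
\end{enumerate}
If instead $p=p(n)$ is such that $\mu\to\lambda\in(0,\infty)$, then $\beta_d(Y;\kk)$ converges in distribution to a Poisson variable with mean $\lambda$.
\end{theorem}

So top homology goes through two separate transitions. It appears at $p_-$, and at $c$ its exponential growth rate jumps from $\alpha(c)+c\log c$ to $\alpha(c)$. Behind Theorem \ref{maintheorem} is a structural statement, given in Section \ref{sec:background}: for every $p<c$ all $d$-cycles are sums of cycles with $O(n)$ faces, although the complex has exponentially many faces.

The class of complexes of linear dimension is closed under Alexander duality, so the same structural statement also controls $H_{d-1}$. Call a $(d-1)$-face \emph{uncovered} if it lies in no $d$-face. It was shown in \cite{MP} that uncovered faces disappear at $p_+$. We show that they are the last obstruction to homological connectivity, even over the integers.

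\begin{theorem}\label{connectivity}
Let $d/n\to c\in(0,1)$, let $p$ be fixed, and let $Y\sim Y_d(n,p)$. With high probability $H_{d-1}(Y;\Z)$ is nonzero if $p<p_+$ and zero if $p>p_+$. Moreover, if the $d$-faces are added one at a time in uniformly random order, then with high probability $H_{d-1}(\,\cdot\,;\Z)$ vanishes at the very step at which the last $(d-1)$-face is covered.
\end{theorem}

Taking $p=1/2$ leads to a statement about almost all pure complexes.

\begin{theorem}\label{typical}
Let $d/n\to c\in(0,1)$ and let $P$ be uniformly distributed on the pure $d$-complexes with vertices in $[n]$. If $c<1/2$ then with high probability $P$ is homotopy equivalent to a wedge of $d$-spheres. If $c>1/2$ then with high probability $\beta_{d-1}(P;\Q)=(c-1/2+o(1))\binom{n}{d+1}$.
\end{theorem}

The final section lists some questions that our method leaves open.

\section{Background}\label{sec:background}

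For fixed $d$, both halves of Theorem \ref{classical} have been refined considerably. Aronshtam and Linial \cite{AL} and Linial and Peled \cite{LP} found a constant $c_d$ such that large real $d$-cycles appear at $p=c_d/n$. Below this point real top homology comes from a Poisson number of copies of $\partial\Delta_{d+1}$. As $d$ grows, $c_d/(d+1)\to1$, which agrees with the transition at $p=c$ in Theorem \ref{maintheorem}. For $H_{d-1}(Y;\Z)$, Hoffman, Kahle and Paquette \cite{HKP} found the order of the threshold, \L uczak and Peled \cite{LuP} proved the hitting time theorem for $d=2$, and Newman and Paquette \cite{NP} found the sharp threshold for every fixed $d$.

The usual tools for top homology are not available when $d$ is linear. The argument of \cite{LP} passes to a locally finite limit, whereas here every $d$-face has of order $n^2$ neighbors. The argument of Aronshtam, Linial, \L uczak and Meshulam \cite{ALLM} proceeds by collapsing, whereas here only an exponentially small proportion of the $(d-1)$-faces are free. To our knowledge, no vanishing theorem for $H_d$ or $H_{d-1}$ at constant $p\in(0,1)$ was previously known in this regime.

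From now on $t=d+1$ and $t/n\to c\in(0,1)$, and $n$ is assumed to be large. We call subsets of $[n]$ of size $t-1$, $t$ and $t+1$ \emph{ridges}, \emph{faces} and \emph{blocks} respectively. There are $N=\binom nt$ faces, and we write $X_p$ for the random set of faces present in $Y_d(n,p)$. A block is \emph{full} if all $t+1$ of its faces are present, that is, if it spans a copy of $\partial\Delta_{d+1}$. Let $\xi$ be the number of full blocks. Then
\begin{equation}\label{eq:mu}
\E\xi=\mu=\exp\big((\alpha(c)+c\log p+o(1))n\big)
\end{equation}
for $p$ bounded away from zero, and the exponent changes sign at $p_-$.

Two distinct blocks share at most one face, and each block shares a face with fewer than $n^2$ others. Hence $\Var\xi\leq\mu+\mu n^2p^t$. So for fixed $p\in(0,1)$, with high probability $\xi=0$ if $p<p_-$, and $\xi=(1+o(1))\mu$ if $p>p_-$. The same dependency count and the Chen--Stein bound \cite[Theorem 1]{AGG} show that the total variation distance from $\xi$ to a Poisson variable of mean $\mu$ is $O(\mu n^2p^t)$.

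The real task is therefore to show that there are essentially no other cycles.

\begin{theorem}\label{structure}
Fix $0<p<c$ and let $Y\sim Y_d(n,p)$. With high probability the following hold for all fields $\kk$ simultaneously.
\begin{enumerate}
\item $H_d(Y;\kk)$ is spanned by cycles with at most $Kn$ faces, where $K=K(c,p)$.
\item $|\beta_d(Y;\kk)-\xi|\leq\mu p^{t/2}$.
\item If also $p<\sqrt{p_-}$, then no two full blocks share a face, and the boundaries of the full blocks form a basis of $H_d(Y;\kk)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{hereditary}
The conclusion of part 3 persists when faces are deleted. Indeed the basis cycles have disjoint supports, so a combination of them avoids the deleted faces only if each of its terms does.
\end{remark}

\section{Overview of the proof}\label{sec:overview}

We split the part of the complex that carries cycles into strongly connected components. Large components are excluded by a union bound and small ones are described deterministically. This division of labor appears in \cite{ALLM} and, for random clique complexes, in work of Malen \cite{Malen} and Newman \cite{Newman}. In those papers the large pieces are excluded by counting subcomplexes. Here the union bound runs only over coarse neighborhoods of the large pieces, and linear algebra shows that each neighborhood is very unlikely to carry a large cycle.

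Two faces are \emph{adjacent} if they share a ridge. The \emph{components} of a set of faces are its components under this relation.

\begin{definition}
For a set $S$ of faces and a field $\kk$, let $Z(S)$ be the space of $d$-cycles over $\kk$ supported in $S$. Let $\beta(S)=\dim Z(S)$, and let $\cyc(S)$ be the union of the supports of the members of $Z(S)$. We add the subscript $\kk$ when the field has to be specified.
\end{definition}

Both $\beta$ and $\cyc$ are increasing in $S$ and depend only on the characteristic of $\kk$. We use three elementary facts.
\begin{itemize}
\item[(F1)] Deleting a face of $\cyc(S)$ from $S$ lowers $\beta(S)$ by one, and deleting any other face does not change it. In particular $\beta(S)=\beta(\cyc(S))\leq|\cyc(S)|$.
\item[(F2)] The restriction of a cycle in $Z(S)$ to a component $T$ of $\cyc(S)$ is a cycle, so $\cyc(T)=T$. Every ridge of a face of $T$ lies in a second face of $T$, so every face of $T$ has at least $t$ neighbors in $T$.
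\item[(F3)] Write $\lk_S(U)=\{\tau\setminus U: U\subseteq\tau\in S\}$. If $U\subseteq\tau\in\cyc(S)$ and $|U|\leq t-2$, then $\tau\setminus U\in\cyc(\lk_S(U))$. This is because the link of $U$ in a cycle, with the induced signs, is a cycle.
\end{itemize}

Theorem \ref{structure} rests on the next two lemmas.

\begin{lemma}\label{largelemma}
Fix $0<p<c$. With high probability, for every field $\kk$, every component of $\cyc_\kk(X_p)$ has fewer than $n\log^6n$ faces.
\end{lemma}

\begin{lemma}\label{smalllemma}
Let $t\geq10$. Over any field, a $d$-cycle with $w\leq t^2/10$ faces is a linear combination of the boundaries of at most $2w/t$ blocks.
\end{lemma}

Lemma \ref{smalllemma} is proved in Section \ref{sec:small}. Lemma \ref{largelemma} takes two steps. In Section \ref{sec:rare} we show that a given face is unlikely to lie in a cycle, and in Section \ref{sec:large} we turn this into a bound on all components. We first derive the main theorems.

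\begin{proof}[Proof of Theorem \ref{structure}]
Write $X=X_p$ and $m=\lfloor\sqrt n\rfloor$. Call a block \emph{heavy} if at most $m$ of its faces are missing from $X$. Join two heavy blocks if they share a face, and call the components of the resulting graph \emph{clusters}.

Assume the conclusion of Lemma \ref{largelemma} and take any field. By (F2), $Z(X)$ is spanned by cycles $z$ with fewer than $n\log^6n$ faces. By Lemma \ref{smalllemma} each such $z$ can be written as $\sum a_B\partial B$, over at most $m$ distinct blocks and with all $a_B\neq0$. A block in this sum shares at most $m$ faces with the other blocks in the sum. Its remaining faces lie in the support of $z$, so it is heavy.

Thus every member of $Z(X)$ is a combination of boundaries of heavy blocks. Different clusters have no face in common, so the part of this combination belonging to one cluster is itself supported in $X$. It follows that
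\begin{equation}\label{eq:clusters}
Z(X)=\bigoplus_{\text{clusters }Q}Z_Q,\qquad Z_Q=Z(X)\cap\operatorname{span}\{\partial B:B\in Q\}.
\end{equation}
Here $\dim Z_Q\leq|Q|$. If $Q$ is a single block then $\dim Z_Q$ is $1$ when that block is full and $0$ otherwise.

Fix $j\geq1$. Any $j$ blocks have between $j(t+1)-j^2$ and $jn$ faces in total, and if they are all heavy then at most $jm$ of these faces are missing. This has probability at most
\[
(jn+1)^{jm}p^{j(t+1)-j^2-jm}=p^{jt}e^{o(n)}.
\]
There are at most $\binom n{t+1}n^{O(1)}$ connected families of $j$ blocks. So the expected number of connected families of $j$ heavy blocks is at most
\begin{equation}\label{eq:heavy}
\mu\,p^{(j-1)t}e^{o(n)}.
\end{equation}
For a large constant $j=K$ this is $o(1)$, and part 1 follows from \eqref{eq:clusters}.

By \eqref{eq:clusters} again, $|\beta(X)-\xi|$ is at most the number of blocks in clusters of size two or more. By \eqref{eq:heavy} with $j=2$ and Markov's inequality, this number is at most $\mu p^{t/2}$ with high probability. This is part 2. Finally, if $p<\sqrt{p_-}$ then $\alpha(c)+2c\log p<0$, so \eqref{eq:heavy} is $o(1)$ already for $j=2$. With high probability every cluster is then a single block, which gives part 3.
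\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Parts 1 and 2 follow from part 2 of Theorem \ref{structure} and the estimates for $\xi$ in Section \ref{sec:background}.

For part 3, the boundary map on $X_p$ has rank $|X_p|-\beta(X_p)$, and this is at most $\binom{n-1}{t-1}=(c+o(1))N$. Fix $q\in(p_-,c)$ and couple $X_q\subseteq X_p$. By part 2, $\beta(X_q)=O(nNq^{t})=o(N)$, so the rank is at least $(q-o(1))N$. Since $q$ may be arbitrarily close to $c$, and $|X_p|=(p+o(1))N$ with high probability, part 3 follows.

If $\mu\to\lambda\in(0,\infty)$ then $p\to p_-$. Fix $q$ with $p_-<q<\min\{c,\sqrt{p_-}\}$ and couple $X_p\subseteq X_q$. Part 3 of Theorem \ref{structure} for $X_q$, together with Remark \ref{hereditary}, gives $\beta(X_p)=\xi$ with high probability. We have seen that $\xi$ is asymptotically Poisson with mean $\lambda$.
\end{proof}

\section{Structure of small cycles}\label{sec:small}

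A cycle with far fewer than $t^2$ faces cannot leave one of its faces in most of the $\binom t2$ two-step directions. This forces it to wrap almost all the way around a block.

\begin{proof}[Proof of Lemma \ref{smalllemma}]
Let $z\neq0$ be a cycle with support $S$, where $|S|=w\leq t^2/10$. We find a block $B$ and a scalar $a$ such that $z-a\,\partial B$ has at most $w-t/2$ faces. The lemma then follows by induction on $w$.

Fix $\tau\in S$. Call a pair $\{u,v\}\subseteq\tau$ \emph{bad} if $\tau\setminus\tau'=\{u,v\}$ for some $\tau'\in S$. There are at most $w$ bad pairs, so some $u\in\tau$ lies in at most $2w/t$ of them. Since $z$ is a cycle, the ridge $\tau\setminus\{u\}$ lies in a second face $(\tau\setminus\{u\})\cup\{x\}$ of $S$, with $x\notin\tau$. Put $B=\tau\cup\{x\}$, and choose $a\neq0$ so that the cycle $z'=z-a\,\partial B$ vanishes on $B\setminus\{u\}$.

Let $v\in\tau\setminus\{u\}$ be such that $\{u,v\}$ is not bad, and consider the ridge $B\setminus\{u,v\}$. A face $\tau'$ that contains this ridge and is not contained in $B$ satisfies $\tau\setminus\tau'=\{u,v\}$, so it is not in $S$. Hence $B\setminus\{v\}$ is the only face through this ridge on which $z'$ could be nonzero. As $z'$ is a cycle, it vanishes there as well.

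So $z'$ vanishes on at least $t-2w/t$ faces of $B$, and all of these belong to $S$ because $a\neq0$. At most $1+2w/t$ faces of $B$ remain. The support therefore shrinks by at least $t-1-4w/t\geq t/2$.
\end{proof}

\section{Rarity of faces in cycles}\label{sec:rare}

Fix a field. All constants in this section are independent of it. For a face $\tau$ put
\[
h(q)=h_{n,t}(q)=\Pr\big[\tau\in\cyc(X_q\cup\{\tau\})\big],\qquad g(q)=\E\,\beta(X_q).
\]
The function $h$ is increasing and, by symmetry, does not depend on $\tau$. The event defining it is independent of whether $\tau$ is present. With (F1) and Russo's formula this gives
\begin{equation}\label{eq:russo}
\Pr[\tau\in\cyc(X_q)]=q\,h(q),\qquad g'(q)=N\,h(q).
\end{equation}
Our goal is the following estimate.

\begin{lemma}\label{strong}
Fix $0<p<c$. Then $h(p)\leq n^{-10}$ for all large $n$.
\end{lemma}

We start with a small power of $n$. The argument is the symmetry argument by which Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke \cite{KKMPSU} analyzed doubly transitive codes on the erasure channel. It uses an inequality of Talagrand \cite[Corollary 1.2]{TalRusso}. There is an absolute constant $\kappa>0$ such that, if $f(q)$ is the probability of an increasing event under the product measure of density $q$, and every coordinate is pivotal with probability at most $I$, then
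\begin{equation}\label{eq:tal}
f'(q)\geq\kappa\,f(q)(1-f(q))\log(1/I).
\end{equation}

\begin{lemma}\label{weak}
Fix $0<p<a<1$. There is $\gamma>0$ such that $h_{n,t}(p)\leq n^{-\gamma}$ whenever $n$ is large and $an\leq t<n$.
\end{lemma}

\begin{proof}
Adding a vertex can only increase $h$. So after decreasing $a$ slightly we may assume that $n\neq2t$.

Let $F$ be the set of faces whose boundary lies in the span of the boundaries of the faces of $X_q$. Then $Nh(q)\leq\E|F|$. Some vertex $v$ lies in at least $t|F|/n$ faces of $F$. The boundaries of these faces are linearly independent, since each has its own ridge avoiding $v$. Hence $t|F|/n\leq|X_q|$, and so $h(q)\leq q/a$.

The permutations of $[n]$ that preserve $\tau$ also preserve the event defining $h$. Their orbits on the other faces have sizes $\binom tj\binom{n-t}j$ for $1\leq j\leq\min\{t,n-t\}$. Because $n\neq2t$, all these sizes are at least $n/2$. The pivotal probabilities sum to $h'(q)$, so each is at most $2h'(q)/n$. If $h'(q)\leq\sqrt n$, then \eqref{eq:tal} gives
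\[
h'(q)\geq\tfrac\kappa3\,h(q)(1-h(q))\log n.
\]
If $h'(q)>\sqrt n$, this inequality holds trivially. Put $b=(p+a)/2$ and integrate the derivative of $\log(h/(1-h))$ from $p$ to $b$. Since $h(b)\leq b/a$, we obtain $h(p)\leq\frac b{a-b}\,n^{-\kappa(b-p)/3}$.
\end{proof}

The exponent $\gamma$ may be very small, so this does not suffice for Section \ref{sec:large}. To improve it we show that a set of faces with small ridge degrees has small nullity. The proof uses a lexicographic pairing of faces with ridges, of the kind applied to random clique complexes by Kahle \cite{Kahle}.

\begin{lemma}\label{degreebound}
Let $S$ be a set of faces and let $D_\sigma$ be the number of faces of $S$ containing the ridge $\sigma$. Then $\beta(S)\leq t^{-2}\sum_\sigma D_\sigma^2$.
\end{lemma}

\begin{proof}
Order $[n]$ uniformly at random, and let $\tau^-$ be the face $\tau$ with its first vertex removed. This is the lexicographically last ridge of $\tau$, so faces with distinct values of $\tau^-$ have linearly independent boundaries. Thus $\beta(S)$ is at most the number of unordered pairs of faces of $S$ with the same value of $\tau^-$. Two faces $\sigma\cup\{x\}$ and $\sigma\cup\{y\}$ form such a pair exactly when $x$ and $y$ both precede every vertex of $\sigma$. Taking expectations gives $\beta(S)\leq\sum_\sigma\binom{D_\sigma}2/\binom{t+1}2$, which implies the lemma.
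\end{proof}

We apply this to $S=\cyc(X_q)$, and bound its ridge degrees by looking at many weakly dependent links. The idea of improving a weak bound through many overlapping smaller copies of a code was used for Reed--Muller codes by Abbe and Sandon \cite{AS}. We need Finner's inequality \cite{Finner}: if $f_1,\dots,f_s$ are nonnegative functions of independent random variables, and each variable enters at most $r$ of them, where $r\geq1$, then
\begin{equation}\label{eq:finner}
\E\prod_i f_i^{1/r}\leq\prod_i(\E f_i)^{1/r}.
\end{equation}
The tail bound that we draw from it is of the type proved in \cite{GLSS}.

\begin{proof}[Proof of Lemma \ref{strong}]
Fix $p<p_1<p_2<c$ and put $k=\lceil\sqrt n\rceil$. By Lemma \ref{weak} there is $\gamma\in(0,1/4]$ such that
\[
h_{n-k-1,\,t-k-1}(p_2)\leq\delta:=n^{-\gamma}.
\]
Let $q\leq p_2$, fix a ridge $\sigma$, and let $D_\sigma$ be its degree in $\cyc(X_q)$.

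\begin{claim}\label{degreeclaim}
$\Pr[D_\sigma>3\delta n]\leq n^{-20}$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\mathcal U$ be the family of sets consisting of $k$ vertices of $\sigma$ and one vertex outside $\sigma$. For $U\in\mathcal U$, let $J_U$ be the indicator of the event $\sigma\setminus U\in\cyc(\lk_{X_q}(U))$. This link is a random family of $(t-k-1)$-sets on $n-k-1$ vertices with density $q$, so $\E J_U\leq\delta$. Let $J$ be the average of $J_U$ over $\mathcal U$. If $\sigma\cup\{x\}\in\cyc(X_q)$, then by (F3) we have $J_U=1$ for every $U\in\mathcal U$ containing $x$. Therefore $D_\sigma\leq nJ$.

The variable $J_U$ depends only on the faces that contain $U$. Consider a face with $j\geq1$ vertices outside $\sigma$, and hence $t-j$ vertices in $\sigma$. The proportion of members of $\mathcal U$ that it contains is at most
\[
\frac j{n-t+1}\left(\frac{t-j}{t-1}\right)^k\leq\frac{j\,e^{-k(j-1)/n}}{n-t+1}\leq\frac{1+n/k}{n-t+1}=:\rho,
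\]
and $\rho=O(n^{-1/2})$. Apply \eqref{eq:finner} to the functions $2^{J_U}$ with $r=\rho|\mathcal U|$. This gives $\E\,2^{J/\rho}\leq(1+\delta)^{1/\rho}\leq e^{\delta/\rho}$. By Markov's inequality, $\Pr[J>3\delta]\leq(e/8)^{\delta/\rho}$. Since $\delta/\rho=\Omega(n^{1/4})$, the claim follows.
\end{proof}

As $D_\sigma\leq n$, the claim implies that $\E D_\sigma^2\leq3\delta n\,\E D_\sigma+n^{-18}$. There are at most $tN$ ridges, and $\sum_\sigma\E D_\sigma=tqNh(q)\leq t\,g'(q)$ by \eqref{eq:russo}. So Lemma \ref{degreebound} and (F1) give
\[
g(q)\leq\frac{g'(q)}M+n^{-18}N\quad\text{for }q\leq p_2,\qquad\text{where }M=\frac t{3\delta n}=\Omega(n^\gamma).
\]
In other words, $(g(q)-n^{-18}N)e^{-Mq}$ is nondecreasing on $[p_1,p_2]$. Since $g(p_2)\leq N$, it follows that
\[
g(p_1)\leq n^{-18}N+e^{-M(p_2-p_1)}N\leq2n^{-18}N.
\]
On the other hand $g(p_1)\geq(p_1-p)Nh(p)$, by \eqref{eq:russo} and the monotonicity of $h$. The lemma follows.
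\end{proof}

\section{Exclusion of large components}\label{sec:large}

We now prove Lemma \ref{largelemma}. Because a component has large minimum degree, a small fraction of its faces determines its approximate position. This is the standard first step in Sapozhenko's method for counting connected sets \cite{Sap}.

\begin{lemma}\label{cover}
For every $w\geq1$ there is a family $\mathcal C_w$ of at most $2^nn^{12w/t}$ sets of faces, each of size at most $n^4w$, with the following property. If $T$ is a connected set of $w$ faces, each having at least $t$ neighbors in $T$, then $T\subseteq C$ for some $C\in\mathcal C_w$.
\end{lemma}

\begin{proof}
Build a set $R\subseteq T$ as follows, measuring distances inside $T$. Start with one face. As long as some face of $T$ is at distance at least $3$ from $R$, add to $R$ a face at distance exactly $3$. The members of $R$ have disjoint neighborhoods in $T$, so $|R|\leq w/t$.

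Now measure distances in the graph of all faces, where a ball of radius $j$ has at most $n^{2j}$ elements. Let $C$ be the set of faces within distance $2$ of $R$. Then $T\subseteq C$ and $|C|\leq n^4w$. Let $\mathcal C_w$ consist of all sets $C$ obtained in this way.

The set $R$ becomes connected when faces at distance at most $3$ are joined. Traversing a spanning tree, we see that $R$ is the range of a sequence of $2\lfloor w/t\rfloor+1$ faces in which consecutive terms are at distance at most $3$. There are at most $2^nn^{12w/t}$ such sequences.
\end{proof}

We also need Talagrand's convex distance inequality \cite[Theorem 4.1.1]{TalConc}, in the following form. Let $W$ be a random subset of a finite set, with elements included independently, and let $\mathcal A$ be a family with $\Pr[W\in\mathcal A]\geq1/2$. Then for $u>0$,
\begin{equation}\label{eq:convex}
\Pr\big[\text{some nonempty }S\subseteq W\text{ has }|S\setminus A|\geq u\sqrt{|S|}\text{ for all }A\in\mathcal A\big]\leq2e^{-u^2/4}.
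\end{equation}

To handle all fields at once we bound the number of relevant primes by the size of the torsion, following \cite{HKP}. Let $\Theta(S)$ be the product of the nonzero invariant factors of the integer boundary matrix with columns indexed by $S$. It divides every minor whose order is the rank of this matrix. Each column has norm $\sqrt t$, so Hadamard's inequality gives
\begin{equation}\label{eq:hadamard}
\Theta(S)\leq t^{|S|/2}.
\end{equation}
Let $\ell$ be a prime. By the Smith normal form, $\beta_{\F_\ell}(S)-\beta_\Q(S)$ is the number of nonzero invariant factors divisible by $\ell$. Moreover, if $\ell\nmid\Theta(S)$ then every cycle over $\F_\ell$ supported in $S$ is the reduction of an integer cycle supported in $S$.

\begin{proof}[Proof of Lemma \ref{largelemma}]
Fix $p'\in(p,c)$. We first sample $X'=X_{p'}$, and then obtain $X=X_p$ by deleting faces at random. Put $\theta=1/\log^2n$. Call a pair $(w,C)$ \emph{relevant} if $w\geq n\log^6n$ and $C\in\mathcal C_w$. For relevant pairs $\theta^2w\geq n\log^2n$, and we also have $(\log n)/t=o(\theta^2)$. So Lemma \ref{cover} gives
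\begin{equation}\label{eq:union}
\sum_{(w,C)\text{ relevant}}e^{-\theta^2w/16}\leq e^{-\Omega(n\log^2n)}.
\end{equation}

\begin{claim}\label{nullityclaim}
With high probability $X'$ has the following property. For every field $\kk$, every relevant pair $(w,C)$, and every $S\subseteq X'\cap C$ with $|S|\geq w$, we have $\beta_\kk(S)\leq2\theta|S|$.
\end{claim}

\begin{proof}[Proof of claim]
First fix the field and the pair. By (F1), \eqref{eq:russo} and Lemma \ref{strong},
\[
\E\,\beta(X'\cap C)\leq\E\,|\cyc(X')\cap C|\leq|C|\,h(p')\leq n^{-6}w.
\]
Hence $X'\cap C$ belongs to $\mathcal A=\{A\subseteq C:\beta(A)\leq\theta w/2\}$ with probability at least $1/2$. Suppose that $S\subseteq X'\cap C$ has $|S|\geq w$ and $\beta(S)>\theta|S|$. Then by (F1), every $A\in\mathcal A$ satisfies
\[
|S\setminus A|\geq\beta(S)-\beta(S\cap A)\geq\frac{\theta|S|}2\geq\frac{\theta\sqrt w}2\sqrt{|S|}.
\]
By \eqref{eq:convex}, such an $S$ exists with probability at most $2e^{-\theta^2w/16}$.

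By \eqref{eq:union} we may take a union bound over all relevant pairs and over the fields $\Q$ and $\F_\ell$ with $\ell\leq e^n$. For these fields the claim therefore holds with $\theta$ in place of $2\theta$. For a prime $\ell>e^n$, \eqref{eq:hadamard} then gives
\[
\beta_{\F_\ell}(S)\leq\beta_\Q(S)+\frac{|S|\log t}{2\log\ell}\leq2\theta|S|.\qedhere
\]
\end{proof}

Condition on an outcome of $X'$ with this property. We show next that a set of such small nullity loses most of its cycles under random deletions.

\begin{claim}\label{thinningclaim}
Put $L=\lceil5\log_2n\rceil$. For each field $\kk$ and each relevant pair $(w,C)$,
\[
\Pr\big[\,|\cyc_\kk(X\cap C)|\geq w\ \big|\ X'\,\big]\leq L\,e^{-\theta^2w/16}.
\]
\end{claim}

\begin{proof}[Proof of claim]
Define $\eta$ by $(1-\eta)^L=p/p'$. Then $\eta$ is of order $1/\log n$, so $8\theta\leq\eta$. Pass from $X'$ to $X$ in rounds $X'=X^0\supseteq X^1\supseteq\dots\supseteq X^L=X$, where each round deletes each remaining face independently with probability $\eta$. Put $S_i=\cyc(X^i\cap C)$. These sets decrease, and $|S_0|\leq n^4w<2^Lw$. So if $|S_L|\geq w$, there is an $i<L$ with $|S_i|\geq w$ and $|S_{i+1}|>|S_i|/2$.

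Condition on $X^i$ and suppose that $s=|S_i|\geq w$. We reveal the next round adaptively. Start with $T=S_i$. As long as $\cyc(T)$ contains a face that has not been examined, examine the first such face in some fixed order, and remove it from $T$ if it is deleted in this round. Given the past, each examination results in a removal with probability $\eta$.

By (F1) each removal lowers $\beta(T)$ by one, so there are at most $\beta(S_i)\leq2\theta s$ removals. Throughout the procedure $T\supseteq S_{i+1}$, and hence $\cyc(T)\supseteq\cyc(S_{i+1})=S_{i+1}$. So every face of $S_{i+1}$ is eventually examined. By the Chernoff bound,
\[
\Pr\big[\,|S_{i+1}|>s/2\ \big|\ X^i\,\big]\leq\Pr\big[\Bin(\lceil s/2\rceil,\eta)\leq\eta s/4\big]\leq e^{-\eta s/16}\leq e^{-\theta^2w/16}.
\]
Summing over $i$ proves the claim.
\end{proof}

By \eqref{eq:hadamard}, at most $n2^n$ primes divide $\Theta(X')$, and they are determined by $X'$. Apply Claim \ref{thinningclaim} to $\Q$ and to $\F_\ell$ for each of these primes $\ell$, and sum using \eqref{eq:union}. With high probability, $|\cyc_\kk(X\cap C)|<w$ for all these fields and all relevant pairs.

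Suppose that, for one of these fields, $\cyc_\kk(X)$ had a component $T$ with $w\geq n\log^6n$ faces. By (F2) and Lemma \ref{cover}, $T$ lies in some $C\in\mathcal C_w$. Then $T=\cyc_\kk(T)\subseteq\cyc_\kk(X\cap C)$, a contradiction.

In particular the lemma is now proved over $\Q$ for every fixed density below $c$, so over $\Q$ it applies to $X'$ as well. For each remaining prime $\ell\nmid\Theta(X')$, cycles over $\F_\ell$ in $X'$ lift to integer cycles in $X'$. Therefore
\[
\cyc_{\F_\ell}(X)\subseteq\cyc_{\F_\ell}(X')\subseteq\cyc_\Q(X'),
\]
and the components of $\cyc_{\F_\ell}(X)$ also have fewer than $n\log^6n$ faces. This covers every characteristic.
\end{proof}

The proofs of Theorems \ref{structure} and \ref{maintheorem} are now complete.

\section{Homology in codimension one}\label{sec:dual}

The Alexander dual of a complex $Y$ on $[n]$ is $Y^*=\{A\subseteq[n]:[n]\setminus A\notin Y\}$. Over any field, $\widetilde H_i(Y^*)\cong\widetilde H^{n-i-3}(Y)$; see \cite{BT}. If $Y\sim Y_d(n,p)$ then $Y^*\sim Y_{d^*}(n,1-p)$, where $d^*=n-d-2$. Thus $d^*/n\to1-c$ and
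\begin{equation}\label{eq:dual}
\beta_{d-1}(Y;\kk)=\beta_{d^*}(Y^*;\kk).
\end{equation}
The full blocks of $Y^*$ are the complements of the uncovered ridges of $Y$. Two of them share a face exactly when the corresponding ridges lie in a common $t$-set. Write $\iota(Y)$ for the number of uncovered ridges. The estimates for $\xi$ in Section \ref{sec:background}, applied to $Y^*$, show that with high probability $\iota(Y)>0$ for fixed $p<p_+$ and $\iota(Y)=0$ for fixed $p>p_+$.

\begin{lemma}\label{duallemma}
Fix $q<1$ with $1-q<\min\{1-c,\sqrt{p_-(1-c)}\}$, and let $Y\sim Y_d(n,q)$. With high probability no $t$-set contains two uncovered ridges of $Y$, and
\[
H_{d-1}(Y';\Z)\cong\Z^{\iota(Y')}
\]
for every $d$-complex $Y'\supseteq Y$ on $[n]$.
\end{lemma}

\begin{proof}
Part 3 of Theorem \ref{structure} applies to $Y^*$ and gives the first assertion. The dual of $Y'$ is obtained from $Y^*$ by deleting $d^*$-faces. So Remark \ref{hereditary} and \eqref{eq:dual} give $\beta_{d-1}(Y';\kk)=\iota(Y')$ for every field $\kk$. Since $H_{d-2}(Y';\Z)=0$, we have $H_{d-1}(Y';\kk)\cong H_{d-1}(Y';\Z)\otimes\kk$. A finitely generated abelian group whose tensor product with every field has the same dimension is free of that rank.
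\end{proof}

\begin{proof}[Proof of Theorem \ref{connectivity}]
Give the faces independent uniform labels in $[0,1]$, and let $Y(p)$ be the complex containing those with label at most $p$. This couples all values of $p$ with the process that adds one face at a time. Since $1-p_+=p_-(1-c)$, we can choose $q<p_+$ satisfying the hypothesis of Lemma \ref{duallemma}.

With high probability $\iota(Y(q))>0$ and the conclusion of that lemma holds for $Y(q)$. Then $H_{d-1}(Y(q);\Z)\neq0$. This group is a quotient of $H_{d-1}(Y(p);\Z)$ for each $p\leq q$, so the latter is nonzero too. For $p\geq q$, the group $H_{d-1}(Y(p);\Z)$ vanishes exactly when $\iota(Y(p))=0$. This proves the hitting time statement, and the threshold follows from the threshold for $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
Let $Y\sim Y_d(n,1/2)$ and let $P$ be the subcomplex generated by its $d$-faces. Apart from the negligible event that there are no $d$-faces, $P$ has the required distribution. The probability that some $(t-2)$-set lies in no $d$-face is at most $2^n2^{-\binom{n-t+2}2}=o(1)$. So we may assume that $P$ has a complete $(d-2)$-skeleton. Then $Y$ is obtained from $P$ by adding the $\iota=\iota(Y)$ uncovered ridges, and the pair $(Y,P)$ has the exact sequence
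\begin{equation}\label{eq:exact}
0\to H_{d-1}(P;\Z)\to H_{d-1}(Y;\Z)\xrightarrow{\ \varphi\ }\Z^{\iota}\to H_{d-2}(P;\Z)\to0.
\end{equation}
The map $\varphi$ records the coefficients of a cycle on the uncovered ridges.

Suppose that $c<1/2$. Since $\alpha(1-c)<\log2$ and $1-c>1/2$, we have $p_-(1-c)>1/4$. So Lemma \ref{duallemma} applies with $q=1/2$, and $H_{d-1}(Y;\Z)\cong\Z^\iota$. Let $\sigma$ be an uncovered ridge and let $\tau$ be any $t$-set containing it. The other ridges of $\tau$ are covered, so $\varphi$ maps the class of $\partial\tau$ to $\pm\sigma$. Thus $\varphi$ is a surjection between free abelian groups of the same finite rank, and hence an isomorphism.

By \eqref{eq:exact}, $H_{d-1}(P;\Z)=H_{d-2}(P;\Z)=0$. Because its $(d-2)$-skeleton is complete, $P$ is simply connected and has no reduced homology in lower degrees. By the Hurewicz theorem it is a $(d-1)$-connected $d$-complex, and so it is homotopy equivalent to a wedge of $d$-spheres.

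Suppose now that $c>1/2$. By part 2 of Theorem \ref{structure} and Markov's inequality for $\xi$, with high probability $\beta_d(Y;\Q)=o(N)$. Hence
\[
\beta_{d-1}(Y;\Q)=\binom{n-1}{t-1}-|X_{1/2}|+\beta_d(Y;\Q)=(c-1/2+o(1))N.
\]
Also $\E\iota\leq tN2^{-(n-t+1)}=o(N)$, so \eqref{eq:exact} gives the same estimate for $\beta_{d-1}(P;\Q)$.
\end{proof}

\section{Concluding remarks}

Three problems are not settled by the arguments above.
\begin{itemize}
\item Determine the width of the transition at $p=c$. The case $c=p=1/2$ is closely related to the uniformly random simplicial complex on $n$ vertices \cite{MP}. There Theorem \ref{maintheorem} says only that $\beta_d(Y;\kk)=o(N)$.
\item Prove the corresponding results when $d\to\infty$ and $d=o(n)$.
\item Decide whether the complex $P$ of Theorem \ref{typical} is Cohen--Macaulay with high probability when $c<1/2$. This requires control of the homology of all links, including those of sublinear dimension.
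\end{itemize}

For the second problem, note that $c\leq\sqrt{p_-(c)}$ when $c\leq1/2$. Indeed, this is equivalent to $(1-c)\log(1-c)-c\log c\geq0$, and the left side is concave on $[0,1/2]$ and vanishes at both ends. So for $c\leq1/2$, part 3 of Theorem \ref{structure} covers the whole range $p<c$. The theorem of Linial and Peled \cite{LP} gives the same picture over the reals for fixed $d$, and we expect it to hold in between.

\begin{conjecture}
Fix $\epsilon>0$ and let $d\to\infty$ with $d\leq n/2$. If $p\leq(1-\epsilon)d/n$ and $Y\sim Y_d(n,p)$, then with high probability $H_d(Y;\kk)$ is spanned by copies of $\partial\Delta_{d+1}$ for every field $\kk$.
\end{conjecture}

\end{document}
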